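\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\kDS}{$k$-\textsc{Dominating Set}}
\newcommand{\cl}{\operatorname{cl}}

\title{Dominating Set is Fixed Parameter Tractable\\ Beyond Claw-free and Biclique-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Dominating Set}, parameterized by the solution size $k$, is fixed-parameter tractable (FPT) in claw-free graphs and in graphs with no $K_{i,j}$ subgraph. Cygan, Philip, Pilipczuk, Pilipczuk and Wojtaszczyk asked whether it is FPT in a larger class that contains both. We show that it is. Call a vertex a \emph{centre} if it has three pairwise nonadjacent neighbours. If the centres induce a $K_{s,s}$-free subgraph, then the problem can be solved in $2^{O(s^2k\log k)}n^{O(1)}$ time and polynomial space. Nothing is assumed about the other vertices.

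Our main theorem is more general. Cheng, Mock and Rossmanith proved that the problem is FPT in graphs without long co-matchings and double-ladders. Claw-free graphs contain both patterns. We show that it suffices to exclude those occurrences in which a whole row consists of centres. One algorithm thus covers claw-free, biclique-free, semi-ladder-free and weakly closed graphs.

We also show that excluding a biclique is the weakest subgraph-closed condition on the centres that gives tractability, unless $\mathrm{FPT}=\mathrm{W}[2]$. Finally, the problem is W[1]-hard in graphs where no two induced claws have the same leaves.
\end{abstract}

\section{Introduction}

For vertices $u,v$ of a graph $G=(V,E)$ we write $u\sim v$ if $u=v$ or $uv\in E$. A set $D\subseteq V$ \emph{dominates} $v$ if $u\sim v$ for some $u\in D$. It is a \emph{dominating set} if it dominates every vertex. We study the following problem.

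\begin{tabbing}
\kDS\\
\emph{Parameter:}\quad \= \kill
\emph{Input:} \> An $n$-vertex graph $G$ and an integer $k$.\\
\emph{Parameter:} \> $k$.\\
\emph{Question:} \> Is there a dominating set $D$ of $G$ with $|D|\le k$?
\end{tabbing}

The problem is W[2]-hard~\cite{DF}. An FPT algorithm, that is, one with running time $f(k)n^{O(1)}$, can therefore be expected only in restricted classes of graphs. Two lines of work on such classes are relevant here.

The first starts from sparse graphs. Philip, Raman and Sikdar~\cite{PRS} gave an FPT algorithm for \emph{$K_{i,j}$-free} graphs, those with no subgraph isomorphic to $K_{i,j}$. Fabia\'nski et al.~\cite{FPST} obtained the parameter dependence $2^{O(k\log k)}$ by an argument that only needs long semi-ladders to be excluded. Lokshtanov and Surianarayanan~\cite{LS} handled weakly closed graphs. Cheng, Mock and Rossmanith~\cite{CMR} recently extended all these tractability results to classes that exclude long co-matchings and double-ladders.

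The second concerns \emph{claw-free} graphs, those with no induced $K_{1,3}$. Cygan et al.~\cite{CPPPW} solved \kDS{} in these graphs in $2^{O(k^2)}n^{O(1)}$ time and polynomial space. Hermelin et al.~\cite{HMLW} obtained time $9^kn^{O(1)}$ and a polynomial kernel from the structure theory of Chudnovsky and Seymour.

Any bipartite graph becomes claw-free when its two sides are turned into cliques. So claw-free graphs contain all the patterns excluded in the first line of work, and in~\cite{CMR} they are described as an outlier among the tractable classes. Cygan et al.~\cite{CPPPW} end by asking for a larger tractable class that contains both the claw-free and the $K_{i,j}$-free graphs. We know of no earlier answer.

\paragraph{Our Results.}
A vertex is a \emph{centre} if it has three pairwise nonadjacent neighbours, and it is \emph{free} otherwise. A graph is claw-free exactly when it has no centres. We show that the patterns mentioned above need to be excluded only at the centres.

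Two sequences of vertices $(u_i)_{i=1}^t$ and $(w_i)_{i=1}^t$ form a \emph{semi-ladder} of order $t$ if
\[
u_i\not\sim w_i \text{ for all } i,\qquad u_i\sim w_j \text{ for all } j<i.
\]
Together with a third sequence $(v_i)_{i=1}^t$ they form a \emph{double semi-ladder} if in addition
\[
v_i\not\sim w_i \text{ for all } i,\qquad v_i\sim w_j \text{ for all } j>i.
\]
The sequences are called \emph{rows}. A semi-ladder or double semi-ladder is \emph{central} if at least one of its rows consists entirely of centres. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $t$, \kDS{} can be solved in $2^{k^{O_t(1)}}n^{O(1)}$ time and polynomial space in graphs with no central double semi-ladder of order $t$. The exponent of $n$ does not depend on $t$.
\end{theorem}

Claw-free graphs satisfy the hypothesis with $t=1$. The classes of~\cite{CMR} satisfy it for some $t$. Indeed, in a double semi-ladder the pair $\{u_i,v_i\}$ dominates $w_j$ if and only if $i\ne j$. By~\cite{CMR}, a class excludes long co-matchings and double-ladders exactly when sequences of pairs and vertices with this property have bounded length.

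Every central double semi-ladder contains a central semi-ladder of the same order, possibly after reversing the indices. If the latter pattern is excluded, we get a faster algorithm.

\begin{theorem}\label{thm:semi}
\kDS{} can be solved in $2^{O(tk\log k)}n^{O(1)}$ time and polynomial space in graphs with no central semi-ladder of order $t$.
\end{theorem}

This gives a simple answer to the question of Cygan et al., in the form of a dichotomy.

\begin{theorem}\label{thm:dich}
Let $\mathcal A$ be a class of graphs closed under subgraphs. Consider \kDS{} in graphs whose centres induce a member of $\mathcal A$. If $K_{s,s}\notin\mathcal A$, then the problem can be solved in $2^{O(s^2k\log k)}n^{O(1)}$ time and polynomial space. If there is no such $s$, then it is W[2]-hard.
\end{theorem}

The case $s=1$ already includes the almost claw-free graphs of Ryj\'a\v{c}ek~\cite{Ryj}, whose centres form an independent set.

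Another natural way to relax claw-freeness is to allow each independent triple a bounded number of common neighbours. The same condition on independent pairs defines the $c$-closed graphs, where the problem is FPT~\cite{KKS}. For triples it does not help.

\begin{theorem}\label{thm:hard}
\kDS{} is W[1]-hard in graphs where any three pairwise nonadjacent vertices have at most one common neighbour.
\end{theorem}

\paragraph{Relation to earlier work.}
What we improve is the range of graphs. In claw-free graphs themselves, Theorem~\ref{thm:semi} is faster than~\cite{CPPPW} but slower than~\cite{HMLW}. In the classes of~\cite{CMR}, the algorithm given there has a better time bound than Theorem~\ref{thm:main}.

We use several known ideas. Packs, and the reduction to a constraint satisfaction problem (CSP) of degree two, come from~\cite{CPPPW}. The exchange argument in Lemma~\ref{lem:normal} is that of Allan and Laskar~\cite{AL}. Bounding a search by the length of a semi-ladder is the method of~\cite{FPST}. Domination cores go back to Dawar and Kreutzer~\cite{DK}, and we bound and compute them along the lines of~\cite{CMR}. Lemma~\ref{lem:split} is a form of colour coding~\cite{AYZ}. The new ingredients are a list version of the claw-free algorithm (Proposition~\ref{prop:lists}) and two lemmas that separate the choice of the centres in a solution from the choice of its free vertices (Lemmas~\ref{lem:Q} and~\ref{lem:P}).

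\paragraph{Organization of the rest of the paper.}
Section~\ref{s:lists} treats claw-free graphs with lists. Section~\ref{s:alg} proves Theorems~\ref{thm:main} and~\ref{thm:semi} and the algorithmic half of Theorem~\ref{thm:dich}. The hardness proofs are in Section~\ref{s:hard}, and open problems are in Section~\ref{s:concl}.

\paragraph{Notation.}
Graphs are finite and simple, and we assume $k\ge2$. We put $N[v]=\{u:u\sim v\}$, $N(v)=N[v]\setminus\{v\}$ and $N[A]=\bigcup_{v\in A}N[v]$. The \emph{trace} of $v$ on a set $P$ is $N[v]\cap P$. The sets of centres and of free vertices of $G$ are denoted by $C$ and $F$. Note that $G[F]$ is claw-free.

To \emph{guess} something is to try all possibilities in turn. A branch is abandoned when a list becomes empty or a checkable consequence of the guesses fails. Every output is verified. So correctness needs to be argued only for the branch in which all guesses are right.

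We use freeness through the following standard fact.

\begin{lemma}\label{lem:free}
Let $v$ be free. If $u\sim v$, then $N[v]\setminus N[u]$ is a clique. Any two nonadjacent neighbours of $v$ dominate $N[v]$, and $v$ dominates at most two vertices of an independent set.
\end{lemma}
\begin{proof}
If any claim fails, then $N[v]$ contains an independent set of size three. This set cannot contain $v$, so $v$ is a centre.
\end{proof}

\section{Dominating a claw-free graph from lists}\label{s:lists}

Some free vertices of a solution may be needed to dominate centres. We record such duties in lists. The algorithm of~\cite{CPPPW} repeatedly exchanges solution vertices for other vertices, which lists do not allow. In this section we prove a version that makes no exchanges.

\begin{proposition}\label{prop:lists}
Let $H$ be claw-free and let $L_1,\dots,L_m\subseteq V(H)$, where $m\le k$. Suppose that $H$ has an independent dominating set $Y$ consisting of distinct vertices $y_1\in L_1,\dots,y_m\in L_m$. Given $H$ and the lists, one can find $z_1\in L_1,\dots,z_m\in L_m$ that together dominate $H$, in $2^{O(k\log k)}n^{O(1)}$ time and polynomial space.
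\end{proposition}

The vertices $z_i$ need not be independent. In this section all neighbourhoods are taken in $H$.

\subsection{Packs and blocks}

Let $I$ be a maximal independent set of $H$. Every vertex outside $I$ has one or two neighbours in $I$, called its \emph{legs}. The \emph{$1$-pack} $V_a$ consists of the vertices whose only leg is $a$. The \emph{$2$-pack} $V_{a,b}$ consists of those with legs $a$ and $b$.

We call $I$ a \emph{base} if all $1$-packs are cliques. A base can be found in polynomial time. If $V_a$ contains two nonadjacent vertices, we replace $a$ by them and extend the result to a maximal independent set. This increases $|I|$, so it happens at most $n$ times.

The \emph{cross graph} of disjoint sets $W_1,\dots,W_p\subseteq V(H)$ has their union as its vertex set. Its edges are the edges of $H$ that join different sets. A component of the cross graph is \emph{wide} if it meets at least three of the sets. The next lemma abstracts the analysis of clusters in~\cite{CPPPW}.

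\begin{lemma}\label{lem:wide}
Suppose that every $w\in W_i$ has a neighbour $n_w$ with $N[n_w]\cap W_j=\emptyset$ for all $j\ne i$. Then every wide component of the cross graph is a clique of $H$.
\end{lemma}
\begin{proof}
Call $i$ the colour of the vertices in $W_i$. The neighbours of $w$ in the cross graph lie in $N[w]\setminus N[n_w]$, so they form a clique of $H$.

Let $K$ be a wide component. Some vertex of $K$ has neighbours of two different colours in the cross graph, since otherwise two colours would alternate along all paths. Hence $K$ contains a triangle with three colours. Let $Q$ be a maximal clique of $H[K]$ that contains this triangle.

Suppose that $Q\ne K$. Then the cross graph has an edge $uq$ with $u\in K\setminus Q$ and $q\in Q$. By the first paragraph, $u$ is adjacent to all vertices of $Q$ whose colour differs from that of $q$. One of them, $q'$, also differs in colour from $u$. The same argument for the edge $uq'$ shows that $u$ is adjacent to the remaining vertices of $Q$. This contradicts the maximality of $Q$.
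\end{proof}

\begin{definition}
Fix a base $I$. A \emph{block} is a component of the cross graph of the $1$-packs. The \emph{cells} are the blocks and the sets $N[a]$ for $a\in I$.
\end{definition}

\begin{lemma}\label{lem:cells}
Wide blocks are cliques. If $u\sim v$, then some cell contains both $u$ and $v$. Every vertex lies in one or two cells, and an independent set has at most two vertices in any cell.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:wide}, with $n_w$ the leg of $w$.

The second claim is clear if $u$ or $v$ lies in $I$, or if both lie in the same $1$-pack. If they lie in different $1$-packs, they share a block. Otherwise one of them, say $u$, lies in a $2$-pack $V_{a,b}$, and then $v\in N[a]\cup N[b]$ by Lemma~\ref{lem:free}.

A vertex of $I$ lies in one cell, and any other vertex lies in two. The last claim holds for $N[a]$ by Lemma~\ref{lem:free}. It holds for a block because a block is a clique or is covered by two $1$-packs.
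\end{proof}

\subsection{The neighbourhood of a leg}

For distinct $a,c\in I$, let $V_a^c$ be the set of vertices of $V_a$ whose block meets $V_c$ and no third $1$-pack. Put
\[
W_{a,c}=V_{a,c}\cup V_a^c,\qquad W_a=\bigcup_{c\in I\setminus\{a\}}W_{a,c}.
\]
For fixed $a$, the sets $W_{a,c}$ are disjoint subsets of $N(a)$. We show that a small guess about a neighbour of $a$ determines its trace on all but two of them.

\begin{lemma}\label{lem:profiles}
For each $a\in I$ one can compute, in polynomial time, $O(|I|^2)$ pairs $(U,J)$ with $J\subseteq I\setminus\{a\}$ and $|J|\le2$, such that the union of the sets $U$ is $N(a)$ and each pair has the following properties.
\begin{enumerate}
\item[(i)] For $c\in I\setminus(J\cup\{a\})$, all vertices of $U$ have the same trace on $W_{a,c}$.
\item[(ii)] Either $U\cap W_a=\emptyset$, or $U\subseteq W_{a,b}$ for some $b\in J$.
\end{enumerate}
\end{lemma}
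\begin{proof}
For $w\in V_{a,c}$ let $n_w=c$. For $w\in V_a^c$ let $n_w$ be a neighbour of $w$ in $V_c$. In both cases
\begin{equation}\label{eq:private}
N[n_w]\cap N(a)\subseteq W_{a,c}.
\end{equation}
This is clear in the first case. In the second, Lemma~\ref{lem:cells} shows that a neighbour of $n_w$ in $N(a)$ has leg $c$ or lies in the block of $w$.

Let $\Gamma$ be the cross graph of the sets $W_{a,c}$, $c\ne a$. Its wide components are cliques by Lemma~\ref{lem:wide}. There are at most two of them. Otherwise we could pick three vertices from different components and different sets, and they would form a claw with $a$.

We output the following pairs, where $b,c$ range over $I\setminus\{a\}$ (possibly $b=c$) and $K$ ranges over the wide components of $\Gamma$:
\begin{enumerate}
\item $U=\{y\in W_{a,b}: N[y]\cap W_a\subseteq W_{a,b}\cup W_{a,c}\}$ and $J=\{b,c\}$;
\item $U=K\cap W_{a,b}$ and $J=\{b\}$;
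\item $U=\{y\in N(a)\setminus W_a: W_a\setminus N[y]\subseteq\bigcup_{c\in J}W_{a,c}\}$, for every $J$ of size at most two;
\item $U=\{y\in N(a)\setminus W_a: W_a\setminus N[y]=K\}$ and $J=\emptyset$.
\end{enumerate}
All of them satisfy (i) and (ii). For the second kind, the common trace on $W_{a,c}$ is $K\cap W_{a,c}$.

It remains to show that every $y\in N(a)$ is covered. Let $y\in W_{a,b}$. If no pair of the first kind covers $y$, then $y$ has neighbours in two further sets. So it lies in a wide component, and a pair of the second kind covers it.

Now let $y\notin W_a$, and suppose that no pair of the third kind covers $y$. The set $M=W_a\setminus N[y]$ is a clique by Lemma~\ref{lem:free}, and it meets at least three of the sets $W_{a,c}$. Hence it lies in a wide component $K$. Suppose that $w\in K\setminus M$, say $w\in W_{a,c}$, and choose $w'\in M\setminus W_{a,c}$. By~\eqref{eq:private}, both $y$ and $w'$ belong to the clique $N[w]\setminus N[n_w]$. This contradicts $w'\in M$. Thus $M=K$, and a pair of the fourth kind covers $y$.
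\end{proof}

\subsection{Auxiliary CSP}

We now describe the algorithm of Proposition~\ref{prop:lists}.

\begin{step}\label{st:packs}
Compute a base $I$, and stop if $|I|>2k$. For each $i$, guess the vertex of $I$ equal to $y_i$ or the pack containing $y_i$. In the first case set $z_i=y_i$, discard the index $i$, and delete $N[y_i]$ from $H$, from $I$ and from the other lists. In the second case intersect $L_i$ with the pack.
\end{step}

Since $Y$ dominates $I$, we do have $|I|\le2k$. Deleting $N[a]$ for $a\in I$ removes exactly $a$ and the packs with leg $a$. So the rest of $I$ is a base of the remaining graph, and the rest of $Y$ is an independent dominating set of it. From now on all notation refers to the remaining graph, in which $Y\cap I=\emptyset$.

Call a wide block \emph{marked} if it meets some $1$-pack that meets at most $k+1$ wide blocks. At most $2k(k+1)$ blocks are marked.

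\begin{step}\label{st:profiles}
For each $i$ and each leg $a$ of $y_i$, guess a pair $(U_{i,a},J_{i,a})$ from Lemma~\ref{lem:profiles} with $y_i\in U_{i,a}$, and intersect $L_i$ with $U_{i,a}$. Guess also whether $y_i$ lies in a marked block. If so, guess the block and intersect $L_i$ with it.
\end{step}

These two steps make $O(k)$ guesses, each with $O(k^2)$ possibilities.

Every $a\in I$ is a leg of one or two vertices of $Y$. We call it \emph{single} or \emph{double} accordingly. If $a$ is single, let $\pi(a)$ be the index of its neighbour in $Y$. If $a$ is double and the clique $V_a$ meets $Y$, let $\pi(a)$ be the index of the unique vertex in $Y\cap V_a$.

Our CSP has a variable $z_i$ with domain $L_i$ for each remaining index $i$. It has the following constraints, all of which are determined by the guesses.
\begin{itemize}
\item[(C1)] If $y_i$ and $y_j$ share a leg and $i\ne j$, then $z_i\not\sim z_j$.
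\item[(C2)] For distinct single $a$ and $c$, the set $\{z_{\pi(a)},z_{\pi(c)}\}$ dominates $V_{a,c}$.
\end{itemize}
For every single $a$ such that $y_{\pi(a)}$ lies in a $2$-pack, we also impose:
\begin{itemize}
\item[(C3)] For each $c$ such that $V_c$ meets $Y$, the set $\{z_{\pi(a)},z_{\pi(c)}\}$ dominates $V_a^c$.
\item[(C4)] The vertex $z_{\pi(a)}$ dominates every vertex of $V_a$ that lies neither in a set from (C3) nor in a marked block meeting $Y$.
\end{itemize}

\begin{lemma}\label{lem:csp}
Every solution of the CSP dominates $H$, and $z_i=y_i$ is a solution.
\end{lemma}
\begin{proof}
Take any solution. It dominates $I$, because $z_i$ and $y_i$ have the same legs. If $a$ is double, then $N[a]$ is dominated by (C1) and Lemma~\ref{lem:free}. The $2$-packs with two single legs are dominated by (C2). It remains to consider $V_a$ for single $a$. If $y_{\pi(a)}\in V_a$, then $z_{\pi(a)}$ lies in the clique $V_a$ and dominates it. Otherwise (C3) and (C4) cover all of $V_a$ outside the marked blocks that meet $Y$. Each such block is a clique that contains some $z_i$.

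Now put $z_i=y_i$. Then (C1) holds because $Y$ is independent. Constraints (C2) and (C3) hold because, by Lemma~\ref{lem:cells}, no other vertex of $Y$ dominates anything in the set concerned.

For (C4), let $y=y_{\pi(a)}\in V_{a,b}$, and let $v$ be a vertex to which (C4) applies. If the block of $v$ avoids $Y$, then $y\sim v$ by Lemma~\ref{lem:cells}. So suppose that it meets $Y$. As $Y\cap V_a=\emptyset$ and $v$ is not covered by (C3), the block is wide. It is unmarked, so $V_a$ meets at least $k+2$ wide blocks. Two of them, $K_1$ and $K_2$, avoid $Y$.

For $p\in\{1,2\}$, choose $v_p\in K_p\cap V_a$ and $u_p\in K_p\setminus(V_a\cup V_b)$. Lemma~\ref{lem:cells} gives $y\sim v_p$, $u_p\sim v_p$ and $y\not\sim u_p$. Also, $u_p$ has no neighbour in $V_a\setminus K_p$. So the clique $N[v_p]\setminus N[u_p]$ contains $y$ and all of $V_a\setminus K_p$. Since $K_1\cap K_2=\emptyset$, the vertex $y$ dominates all of $V_a$.
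\end{proof}

Consider a constraint of type (C2) or (C3), saying that $\{z_i,z_j\}$ dominates a set $T$. It depends on at most one variable if $i=j$, or if all vertices of one of the two lists have the same trace on $T$. We treat such constraints, and those of type (C4), as unary. Two indices are \emph{partners} if their variables occur together in one of the other constraints.

\begin{lemma}\label{lem:degree}
Every index has at most two partners.
\end{lemma}
\begin{proof}
The partners of $i$ arise in three ways.
\begin{enumerate}
\item Each double leg of $y_i$ gives one partner through (C1).
\item Let $a$ be a single leg of $y_i$. A constraint on $V_{a,c}$ or $V_a^c$ may give the partner $\pi(c)$. By Lemma~\ref{lem:profiles}(i), this requires $c\in J_{i,a}$.
\item Let $y_i\in V_a$. A constraint on $V_c^a$ may give the partner $\pi(c)$. This requires some vertex of $L_i$ to have a neighbour in $V_c^a$, and hence to lie in $V_a^c$. By Lemma~\ref{lem:profiles}(ii), there is at most one such $c$, and it belongs to $J_{i,a}$.
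\end{enumerate}

Suppose that $y_i\in V_a$. If $a$ is double, then $i$ has one partner of the first kind and at most one of the third. If $a$ is single, then all partners have the form $\pi(c)$ with $c\in J_{i,a}$, and $|J_{i,a}|\le2$.

Suppose that $y_i\in V_{a,b}$. We show that each leg accounts for at most one partner. This is clear for a double leg. Let $a$ be single. By Lemma~\ref{lem:profiles}(ii) we have $b\in J_{i,a}$, so it suffices to show that $\pi(b)$ is not an additional partner. If $b$ is single, then $\pi(b)=i$. If $b$ is double and $\pi(b)$ is defined, then $\pi(b)$ is the partner already counted for $b$.
\end{proof}

\begin{step}
Remove the values that violate unary constraints, and merge the constraints on each pair of partners. The partner relation is a disjoint union of paths and cycles. Solve each path by dynamic programming. Solve each cycle in the same way, after trying all values of one of its variables.
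\end{step}

This step takes polynomial time, and there are $2^{O(k\log k)}$ branches. Together with Lemma~\ref{lem:csp}, this proves Proposition~\ref{prop:lists}.

\section{Finding a minimum dominating set in the presence of claws}\label{s:alg}

We return to the graph $G$. Our aim is to restrict the centres of a solution to lists within which the choice no longer matters. The free vertices can then be found by Proposition~\ref{prop:lists}. Section~\ref{ss:structure} makes this precise. Section~\ref{ss:semi} finds such lists under the hypothesis of Theorem~\ref{thm:semi}, and Sections~\ref{ss:cores}--\ref{ss:split} do so under that of Theorem~\ref{thm:main}.

\subsection{Solution structure}\label{ss:structure}

\begin{lemma}\label{lem:normal}
Every graph has a minimum dominating set $D$ such that no free vertex of $D$ has a neighbour in $D$.
\end{lemma}
\begin{proof}
Choose a minimum dominating set $D$ that spans as few edges as possible. Suppose that a free vertex $y\in D$ has a neighbour $d\in D$. The set $V\setminus N[D\setminus\{y\}]$ is nonempty and lies in the clique $N[y]\setminus N[d]$. Replacing $y$ by any vertex of this set gives a dominating set of the same size that spans fewer edges, a contradiction.
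\end{proof}

Assume that $(G,k)$ is a yes-instance, and fix such a set $D=\{d_1,\dots,d_m\}$, where $m\le k$. Number its vertices so that
\[
X=D\cap C=\{d_1,\dots,d_\ell\},\qquad Y=D\cap F=\{d_{\ell+1},\dots,d_m\}.
\]
Then $Y$ is independent and disjoint from $N[X]$. Both algorithms begin by guessing $m$ and $\ell$.

For a nonempty list $L$, let $\cl(L)=\bigcap_{v\in L}N[v]$. Suppose that $w$ is dominated by every choice of one vertex from each of several lists. Then $w\in\cl(L)$ for one of these lists $L$, since otherwise we could avoid $w$ in each of them.

\begin{definition}
Lists $L_1,\dots,L_\ell\subseteq C$ and $L_{\ell+1},\dots,L_m\subseteq F$ are \emph{correct} if $d_i\in L_i$ for all $i$. We associate with them
\[
S=\bigcup_{i\le\ell}\cl(L_i),\qquad H=G[F\setminus S].
\]
Correct lists are \emph{final} if (a) $C\subseteq\bigcup_{i\le m}\cl(L_i)$ and (b) $Y$ dominates $H$.
\end{definition}

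For correct lists we have $S\subseteq N[X]$, and therefore $Y\subseteq V(H)$.

\begin{lemma}\label{lem:finish}
Given final lists, one can find a dominating set of size at most $k$ in $2^{O(k\log k)}n^{O(1)}$ time and polynomial space.
\end{lemma}
\begin{proof}
The graph $H$ is claw-free, and $Y$ is an independent dominating set of it. Proposition~\ref{prop:lists} gives vertices $z_i\in L_i\cap V(H)$, $i>\ell$, that dominate $H$. For $i\le\ell$ choose $z_i\in L_i$ arbitrarily; these vertices dominate $S$. Finally, $C$ is dominated by (a).
\end{proof}

\subsection{Graphs without long central semi-ladders}\label{ss:semi}

\begin{lemma}\label{lem:Q}
Given correct lists, one can compute in polynomial time a set $Q\subseteq V(H)$ of size $O(k^2)$ such that $X$ dominates some vertex of $Q$ or $Y$ dominates $H$.
\end{lemma}
\begin{proof}
Compute a base $I$ of $H$. If $|I|>2k$, let $Q$ consist of $2k+1$ vertices of $I$. Then $Y$ cannot dominate $Q$, so $X$ dominates one of its vertices.

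Otherwise let $R$ be the union of $I$ and all $2$-packs. In each nonempty $1$-pack $V_a$, choose a vertex $v_a$ with as few neighbours in $R$ as possible. Let $M_a$ be the set of vertices of $V_a$ that have the same trace on $R$ as $v_a$. Choose a \emph{representative} in $M_a$ from each block that meets $M_a$, stopping after $k+1$ blocks. Let $Q$ consist of $I$, the vertices $v_a$ and all representatives.

Put $T=N[X]\cap V(H)$, and suppose that $T\cap Q=\emptyset$. We must show that $Y$ dominates $T$. By Lemma~\ref{lem:free},
\begin{equation}\label{eq:T}
N_H[w]\setminus T\text{ is a clique for every }w\in T.
\end{equation}
As $I$ avoids $T$, it follows that no vertex of $T$ has two legs. So $T\cap R=\emptyset$. If $w\in T\cap V_a$ has a neighbour $u$ in another $1$-pack, then $u\not\sim a$, and~\eqref{eq:T} forces $u\in T$. Hence $T$ is a union of blocks.

Let $w\in T\cap V_a$. The clique $N_H[w]\setminus T$ contains $v_a$ and all neighbours of $w$ in $R$. By the choice of $v_a$, this gives $w\in M_a$. The block of $w$ lies in $T$, so it contains no representative. Thus $k+1$ representatives were chosen in $M_a$, and one of them, $v$, lies in a block that avoids $Y$. Since $v\notin T$, some $y\in Y$ dominates $v$. This vertex is outside the block of $v$, so it lies in $R$ or in the clique $V_a$. In both cases $y\sim w$.
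\end{proof}

The algorithm for Theorem~\ref{thm:semi} starts with $L_i=C$ for $i\le\ell$ and $L_i=F$ for $i>\ell$. To \emph{restrict $L_i$ by $w$} is to replace it with $L_i\cap N[w]$. The following step is applied recursively.

\begin{step}\label{st:branch}
If some centre $w$ lies in none of the sets $\cl(L_i)$, guess $i\le m$ and restrict $L_i$ by $w$. Otherwise run the algorithm of Lemma~\ref{lem:finish}. If it fails, compute the set $Q$ of Lemma~\ref{lem:Q}, guess $w\in Q$ and $i\le\ell$, and restrict $L_i$ by $w$.
\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
If the lists are correct but not final, then some guess in Step~\ref{st:branch} keeps them correct. In the first case this holds because $D$ dominates $w$, and in the second by Lemma~\ref{lem:Q}. It remains to bound the search tree.

Suppose that along one branch $L_i$ is restricted by $w_1,w_2,\dots$, in this order. Just before the $j$-th restriction we have $w_j\notin\cl(L_i)$, so some $u_j\in L_i$ satisfies $u_j\not\sim w_j$. This vertex dominates $w_1,\dots,w_{j-1}$. We obtain a semi-ladder. It is central, because the $u_j$ are centres if $i\le\ell$ and the $w_j$ are centres if $i>\ell$. So each list is restricted fewer than $t$ times.

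The tree thus has depth less than $tk$ and degree $O(k^3)$. Each node takes $2^{O(k\log k)}n^{O(1)}$ time, and a depth-first traversal uses polynomial space.
\end{proof}

The algorithmic half of Theorem~\ref{thm:dich} follows from Theorem~\ref{thm:semi} and the next lemma. We use the bound $\mathcal R(p,q)\le\binom{p+q-2}{q-1}$ on Ramsey numbers~\cite{ES}.

\begin{lemma}
If $G[C]$ is $K_{s,s}$-free, then $G$ has no central semi-ladder of order $2s(s+1)$.
\end{lemma}
\begin{proof}
The graph $G[C]$ has no clique of size $2s$. So a free vertex has fewer than $\mathcal R(2s,3)\le s(2s+1)$ neighbours in $C$.

Suppose that there is a central semi-ladder of order $t=s+s(2s+1)$. Exchanging the rows and reversing the indices gives a semi-ladder again, so we may assume that the $u_i$ are centres. By the definition of a semi-ladder, the vertices within each row are distinct. Each of $w_1,\dots,w_s$ dominates the $s(2s+1)$ centres $u_{s+1},\dots,u_t$, and is therefore a centre. At least $s$ of these vertices $u_i$ differ from $w_1,\dots,w_s$. This gives a $K_{s,s}$ in $G[C]$, a contradiction.
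\end{proof}

\subsection{Cores}\label{ss:cores}

For the rest of Section~\ref{s:alg} we assume only that $G$ has no central double semi-ladder of order $t$. The search tree of Step~\ref{st:branch} may now be arbitrarily deep. We will instead compute in advance a small set of vertices on which the traces of the $d_i$ give final lists. We begin with three consequences of the hypothesis.

\begin{lemma}\label{lem:sets}
Let $w_1,\dots,w_r$ be vertices. Let $A_i$ and $A_i'$ be vertex sets such that $A_i$ dominates $w_j$ for $j<i$, $A_i'$ dominates $w_j$ for $j>i$, and neither dominates $w_i$. Suppose that all $w_i$ lie in $C$, or all $A_i$ lie in $C$, or all $A_i'$ lie in $C$. If the sets in one sequence have size at most $s$ and those in the other have size at most $s'$, where $s,s'\ge1$, then $r<(s+1)^{(s'+1)^t}$.
\end{lemma}
\begin{proof}
After reversing the indices if necessary, we have $|A_i|\le s$ and $|A_i'|\le s'$.

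From any $(s+1)^p$ indices we can select $p$, with vertices $u_i\in A_i$, such that $u_i\sim w_j$ for all selected $j<i$. To do so, select the last index $i$. There are at least $s(s+1)^{p-1}$ earlier indices $j$, so some $u_i\in A_i$ dominates $w_j$ for at least $(s+1)^{p-1}$ of them. Continue among these.

If $r\ge(s+1)^{(s'+1)^t}$, apply this with $p=(s'+1)^t$. Then apply the same procedure from the other end to the selected indices and the sets $A_i'$. This leaves $t$ indices, with vertices $v_i\in A_i'$, that form a central double semi-ladder.
\end{proof}

\begin{lemma}\label{lem:traces}
Let $A,P\subseteq V$, where $A\subseteq C$ or $P\subseteq C$. Then the vertices of $A$ have at most $(|P|+1)^t$ different traces on $P$.
\end{lemma}
\begin{proof}
By the Sauer--Shelah lemma~\cite{Sau}, a family of more than $\sum_{i<t}\binom{|P|}{i}$ subsets of $P$ cuts out every subset of some $t$-element set $\{w_1,\dots,w_t\}\subseteq P$. In that case we could take $u_i=v_i\in A$ dominating all of this set except $w_i$. This would be a central double semi-ladder.
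\end{proof}

A \emph{core of $T$ for $A$} is a set $B\subseteq T$ such that every set of at most $k$ vertices of $A$ that dominates $B$ also dominates $T$. Put $h=(k+1)^{(k+1)^t}$. We call a computation \emph{fast} if it takes $2^{k^{O_t(1)}}n^{O(1)}$ time and polynomial space.

\begin{lemma}\label{lem:core}
If $T\subseteq C$ or $A\subseteq C$, then a core of $T$ for $A$ of size less than $h$ can be computed fast.
\end{lemma}
\begin{proof}
Call $w\in B$ redundant if every set of at most $k$ vertices of $A$ that dominates $B\setminus\{w\}$ also dominates $w$. Start with $B=\emptyset$ and insert the vertices of $T$ one by one. After each insertion, delete redundant vertices one at a time until none is left. Then $B$ is always a core of the set of vertices inserted so far.

If $B=\{w_1,\dots,w_r\}$ has no redundant vertex, then for each $i$ some $A_i\subseteq A$ of size at most $k$ dominates all of $B$ except $w_i$. Lemma~\ref{lem:sets}, with $A_i'=A_i$, gives $r<h$. So $|B|\le h$ throughout. Redundancy can be tested by trying all sets of at most $k$ traces on $B$, which is fast by Lemma~\ref{lem:traces}.
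\end{proof}

\subsection{Replacing the centres of a solution}\label{ss:replace}

We would like to know a core of $F\setminus N[Y]$ for $C$, but $Y$ is unknown. The next lemma overcomes this for any subset of $F$ on which only four vertices of $Y$ are needed.

\begin{definition}
Let $W\subseteq F$. A pair $(U,Z)$ is \emph{feasible} for $W$ if
\[
U\subseteq C,\quad |U|\le k,\quad Z\subseteq F\setminus N[U],\quad |Z|\le4,\quad W\subseteq N[U\cup Z].
\]
\end{definition}

\begin{lemma}\label{lem:P}
For every $W\subseteq F$, a set $P_W\subseteq W$ of size $2^{k^{O_t(1)}}$ with the following property can be computed fast. If $(U,Z)$ is feasible for $W$, and a set $U'$ of at most $k$ centres dominates $P_W\cap N[U]$, then $U'$ dominates $W\setminus N[Z]$.
\end{lemma}
\begin{proof}
For each $Z\subseteq F$ with $|Z|\le4$, let $B(Z)$ be the core of $W\setminus N[Z]$ for $C$ given by Lemma~\ref{lem:core}. Start with $P=\emptyset$. While some triple $(U,Z,U')$ violates the required property for $P$, add $B(Z)$ to $P$.

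To search for such a triple, we try all $O(n^4)$ sets $Z$. By the definition of a core, the conditions on $U$ and $U'$ depend only on the traces of their vertices on $P\cup B(Z)\cup Z$. By Lemma~\ref{lem:traces}, it therefore suffices to show that there are only $2^{k^{O_t(1)}}$ rounds.

Let $(U_i,Z_i,U_i')$ be the triple found in round $i$, and let $B_i=B(Z_i)$. For $j>i$, the set $U_j$ either dominates $B_i$ or misses one of its vertices. This divides the rounds after $i$ into at most $h$ classes. Suppose that there are at least $(h+1)^{2r}$ rounds. Select the first round, pass to the largest class of later rounds, and repeat. We select $2r$ rounds in this way, and each selected round $i$ is of one of two kinds:
\begin{enumerate}
\item $U_j$ dominates $B_i$ for all selected $j>i$;
\item some $w_i\in B_i$ is missed by $U_j$ for all selected $j>i$.
\end{enumerate}
Keep $r$ rounds of the same kind and renumber them $1,\dots,r$. We show that $r\le k^{O_t(1)}$, which gives the required bound.

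\medskip\noindent\textbf{Case 1.} The rounds are of the first kind. The set $U_i'$ does not dominate $W\setminus N[Z_i]$, so it misses some $w_i\in B_i$. Thus neither $U_i'$ nor $Z_i$ dominates $w_i$.

Let $i<j$. In round $j$ we have $B_i\subseteq P\cap N[U_j]$. So $U_j'$ dominates $B_i$, and hence all of $W\setminus N[Z_i]$. In particular it dominates $w_i$. Since it does not dominate $w_j$, we also get $w_j\in N[Z_i]$. Lemma~\ref{lem:sets}, with $A_i=U_i'$ and $A_i'=Z_i$, gives $r<(k+1)^{5^t}$.

\medskip\noindent\textbf{Case 2.} The rounds are of the second kind. By feasibility,
\[
w_i\in N[U_i]\setminus N[Z_i],\qquad w_i\in N[Z_j]\setminus N[U_j]\quad\text{for }i<j.
\]
In particular the $w_i$ are distinct. Colour a pair $i<j$ red if $U_i$ dominates $w_j$, and blue otherwise.

Consider a set of indices all of whose pairs are red, renumbered $1,\dots,p$. For $i<p$, the set $U_{i+1}$ dominates $w_{i+1},\dots,w_p$ but not $w_i$. Lemma~\ref{lem:sets}, with $A_i=Z_i$ and $A_i'=U_{i+1}$, gives $p\le(k+1)^{5^t}$.

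Consider next a set of indices all of whose pairs are blue. Within this set,
\[
w_j\in N[U_i]\iff i=j,\qquad w_j\in N[Z_i]\iff i\ne j.
\]
At most nine of its vertices $w_j$ can be pairwise nonadjacent, because four free vertices dominate at most eight vertices of an independent set.

Now take a subset of these indices on which the $w_j$ form a clique, and choose $x_j\in U_j$ with $x_j\sim w_j$. For $i\ne j$ there is some $z\in Z_i$ with $z\sim w_j$. Both $z$ and $x_j$ lie in $N[w_j]\setminus N[w_i]$. This set is a clique, since $w_j$ is free and $w_i\sim w_j$. Hence $Z_i$ dominates $x_j$ whenever $i\ne j$. On the other hand, $Z_j$ does not dominate $x_j$, because $Z_j\cap N[U_j]=\emptyset$. Lemma~\ref{lem:sets}, applied to the centres $x_i$ with $A_i=A_i'=Z_i$, shows that the clique has fewer than $5^{5^t}$ vertices.

So a blue set has fewer than $b=\mathcal R(10,5^{5^t})$ indices, and $b$ depends only on $t$. We conclude that
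\[
r<\mathcal R\bigl((k+1)^{5^t}+1,\;b\bigr)\le k^{O_t(1)}.\qedhere
\]
\end{proof}

\subsection{Splitting the free vertices}\label{ss:split}

It remains to cut $F$ into sets to which Lemma~\ref{lem:P} applies.

\begin{lemma}\label{lem:split}
One can enumerate $2^{O(k^2\log k)}n$ partitions of $F$, in polynomial time each and in polynomial space, with the following properties. Every partition has at most $2^{4k^2}$ parts. In at least one of them, $|Y\cap N[W]|\le4$ for every part $W$.
\end{lemma}
\begin{proof}
Compute a base of $G[F]$, of any size. There are at most $n$ cells. Give them distinct binary names of length $\lambda=\lceil\log_2(n+1)\rceil$. Each set of at most $2k^2$ bit positions defines a partition as follows. The colour of a cell is its name restricted to these positions. Two vertices lie in the same part if the cells containing them have the same set of colours. Each vertex lies in one or two cells, so there are at most $2^{4k^2}$ parts. The number of partitions is at most $(\lambda+1)^{2k^2}\le2^{O(k^2\log k)}n$.

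The set $Y$ meets at most $2k$ cells. Choose one distinguishing position for each pair of them, so that these cells get different colours. Let $W$ be a part of the resulting partition. By Lemma~\ref{lem:cells}, every $y\in Y\cap N[W]$ shares a cell with a vertex of $W$. This cell meets $Y$ and has one of the at most two colours that define $W$. There are at most two such cells, and each contains at most two vertices of $Y$.
\end{proof}

The algorithm for Theorem~\ref{thm:main} consists of two steps.

\begin{step}
Compute a core $B$ of $C$ for $V$. Guess a partition of $F$ as in Lemma~\ref{lem:split}. Let $P$ be the union of $B$ and the sets $P_W$ over all parts $W$.
\end{step}

\begin{step}
For $i\le\ell$, guess the trace of $d_i$ on $P$, and let $L_i$ be the set of centres with this trace. For $i>\ell$, guess the trace of $d_i$ on $B$, and let $L_i$ be the set of free vertices with this trace. Run the algorithm of Lemma~\ref{lem:finish}.
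\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:core}, \ref{lem:P} and~\ref{lem:split}, the set $P$ has size $2^{k^{O_t(1)}}$ and is computed fast. We try only traces that occur in $G$. Since $B\subseteq C$, Lemma~\ref{lem:traces} bounds the number of guesses in the last step by $(|P|+1)^{tk}$. This gives the time and space bounds.

It remains to show that the right guesses give final lists. Choose any $z_i\in L_i$ for $i\le m$. These vertices have the same traces on $B$ as the $d_i$. So they dominate $B$, and hence $C$. As the choice was arbitrary, (a) holds.

For (b), let $w\in F\setminus N[Y]$, let $W$ be the part containing $w$, and put $Z=Y\cap N[W]$. The pair $(X,Z)$ is feasible for $W$. The set $\{z_1,\dots,z_\ell\}$ dominates $P_W\cap N[X]$, so it dominates $w$ by Lemma~\ref{lem:P}. Again the choice was arbitrary, so $w\in S$. Therefore $Y$ dominates $F\setminus S$.
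\end{proof}

\subsection{Summary}

The only exchange argument is Lemma~\ref{lem:normal}. After it, the free part $Y$ of the solution is an independent dominating set of the claw-free graph $G[F\setminus N[X]]$. This graph is unknown, and there may be too many candidates for it. However, any set $S$ with $F\setminus N[Y]\subseteq S\subseteq N[X]$ serves as well as $N[X]$. Lemmas~\ref{lem:Q} and~\ref{lem:P} give two ways to find such a set by branching. Both rest on the fact that the neighbours of a free vertex that are missed by an adjacent centre form a clique. What remains is a list problem in a claw-free graph, and Section~\ref{s:lists} reduces it to paths and cycles.

\section{Hardness}\label{s:hard}

We first complete the proof of Theorem~\ref{thm:dich}. If $\mathcal A$ contains every $K_{s,s}$, then it contains all bipartite graphs, so every bipartite graph is an allowed input. We recall the standard proof that this case is W[2]-hard. Take an instance of the W[2]-hard problem \textsc{Red-Blue Dominating Set}~\cite{DF}, in which $k$ red vertices of a bipartite graph must dominate all blue ones. We may assume that no blue vertex is isolated. Add a vertex $z$ adjacent to all red vertices, and a pendant neighbour of $z$. The graph stays bipartite. A dominating set may be assumed to contain $z$, and then each of its blue vertices can be replaced by a red neighbour. So the new graph has a dominating set of size at most $k+1$ exactly when the original instance is positive.

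In Theorems~\ref{thm:main} and~\ref{thm:semi} it would not suffice to exclude only the patterns in which \emph{all} rows consist of centres. The W[2]-hard instances constructed in~\cite[Section~3]{CPPPW} consist of two cliques $R$ and $B$, together with vertices whose neighbourhoods lie in $R$. All their centres lie in the clique $R$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Multicoloured Clique}, which is W[1]-hard~\cite{FHRV}. The input is a graph with $q\ge3$ vertex classes, each identified with $\{1,\dots,N\}$. We seek a clique with one vertex in each class, and the parameter is $q$.

For each class $i$ create a \emph{ring} on the residues modulo $(q-1)(2N+2)$. Two ring vertices are adjacent if their cyclic distance is at most $N$. Number the classes $j\ne i$ from $0$ to $q-2$. If $j$ has number $s$, let $r_{i,j,p}$ be the residue $s(2N+2)+p$, for $1\le p\le N$.

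For each pair $\{i,j\}$ of classes create a clique $Q_{ij}$. It consists of a \emph{guard}, which has no other neighbours, and one \emph{edge vertex} for each input edge between the two classes. If the edge joins $p$ in class $i$ to $p'$ in class $j$, its vertex is also adjacent to $r_{i,j,p}$ and $r_{j,i,p'}$. Put $k=q(q-1)+\binom q2$.

We check that the leaves of an induced claw determine its centre. Guards are free. The neighbourhood of a ring vertex is covered by two cliques of its ring and at most one $Q_{ij}$. So a claw centred there has two leaves in that ring and an edge vertex $x$ as its third leaf. The centre is then the only neighbour of $x$ in that ring. A claw centred at an edge vertex has both ring neighbours of that vertex as leaves. They lie in different rings and determine the edge vertex.

Given a multicoloured clique, select the vertices of its edges. In each ring they dominate $q-1$ equally spaced vertices, which are separated by arcs of $2N+1$ vertices. Adding the midpoints of these arcs gives a dominating set of size $k$.

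Conversely, let $D$ be a dominating set with $|D|\le k$. Because of the guards, $D$ meets every $Q_{ij}$. Fix one vertex of $D$ in each. A vertex outside the rings dominates at most two ring vertices, and a ring vertex dominates $2N+1$. The total number of ring vertices is
\[
q(q-1)(2N+2)=2\binom q2+q(q-1)(2N+1).
\]
Hence all fixed vertices are edge vertices, all other vertices of $D$ lie in rings, and every ring vertex is dominated exactly once.

In ring $i$, the fixed vertices thus dominate one vertex $r_{i,j,p_j}$ for each $j\ne i$. The number of vertices between two cyclically consecutive ones, with indices $j$ and $j'$, is $2N+1+p_{j'}-p_j$. This number must be divisible by $2N+1$, so $p_j=p_{j'}$. The chosen edges therefore agree on one vertex in every class, and they form a multicoloured clique.
\end{proof}

\section{Conclusions}\label{s:concl}

We have shown that the tractability of \kDS{} in claw-free graphs survives the presence of arbitrarily many claws, provided that their centres do not form a row of a long double semi-ladder. This places claw-free graphs and the classes of~\cite{PRS,FPST,LS,CMR} under one theorem, and it answers the last question of~\cite{CPPPW}.

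Theorem~\ref{thm:main} does not characterize the tractable hereditary classes. For example, it does not cover complete bipartite graphs with a perfect matching removed, although the problem is trivial for them. We also leave two quantitative questions. Can the parameter dependence in Theorem~\ref{thm:main} be reduced to $2^{O_t(k\log k)}$? Is there a polynomial kernel when the centres induce a $K_{s,s}$-free graph, as there is for claw-free graphs~\cite{HMLW} and for $K_{s,s}$-free graphs~\cite{PRS}?

\end{document}
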